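\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts, amsmath, amssymb}

\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\newcommand{\ft}{\ensuremath{F_\tau}}
\newcommand{\PL}{\mathrm{PL}_+}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title{Embeddings between Thompson's groups with arbitrary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Bieri--Strebel groups $G(I;A,P)$ of a compact interval up to mutual embeddability. Outside three families, every faithful piecewise linear action of such a group contains a piecewise linear copy of the standard action, and the group embeds in $G(I';A',P')$ exactly when $P\le P'$ and $A'$ contains a scaled copy of $A$. Each of the three families forms a single class, represented by Thompson's group $F$, by Cleary's group \ft, and by its subgroup $F_{\tau^2}$. We show that \ft\ embeds in every group of the family with noncyclic rational slopes, such as Stein's group $F_{2,3}$. Finally, we answer a question of Burillo, Nucinkis and Reeves by finding finitely presented subgroups of $F$ with torsion in their abelianisation.
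\end{abstract}

\maketitle

\section*{Introduction}

Bieri and Strebel \cite{bs} studied the groups $G(I;A,P)$ of piecewise linear homeomorphisms of an interval $I$ with slopes in a group $P$ and breakpoints in a $\zz[P]$-module $A$. Thompson's group $F$, the groups $F_n$ of Brown \cite{brown}, the groups of Stein \cite{stein} and those of Cleary \cite{cleary95,cleary00} are all of this form. The best known of Cleary's groups is \ft, whose slopes are the powers of $\tau=(\sqrt5-1)/2$. This paper is about which of these groups embed in which.

The problem goes back to Brin, who asked whether every finitely presented group of piecewise linear homeomorphisms embeds in $F$. His question motivated the study of \ft\ by Burillo, Nucinkis and Reeves \cite{bnr}. Lodha \cite{lodha} proved that Stein's group $F_{2,3}$ does not embed in $F$, and Hyde and Moore \cite{hm} proved that \ft\ does not. Belk, Hyde and Moore \cite{bhm} did the same for the group with slopes in $\langle 2/3\rangle$, and asked what happens for other rational slopes. Hyde, Skipper and Zaremsky \cite{hsz} showed that $F_{2,3}$ does not even embed in $V$. In these results the target is $F$ or $V$. Here both the source and the target are arbitrary Bieri--Strebel groups of compact intervals.

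Call the pair $(A,P)$ \emph{exceptional} if $P$ is generated by an integer or by a quadratic unit $\lambda$, and $A$ is a finitely generated module of rank one. In Section \ref{rigidity} we prove that every other group is rigid: any faithful piecewise linear action of it is, on some orbital, a piecewise linear conjugate of the standard action. This decides when it embeds.

{\bf Theorem \ref{criterion}} {\it If $(A,P)$ is not exceptional, then $G(I;A,P)$ embeds in $G(I';A',P')$ if and only if $P\le P'$ and $sA\subseteq A'$ for some $s\neq0$.}

The groups $F_n$ are known to embed in one another, so they have to be excluded. The next two sections show that quadratic units have to be excluded too. A subgroup need not remember its slopes, nor even the field that they generate. Write $F_\lambda=G([0,1];\zz[\lambda^{\pm1}],\langle\lambda\rangle)$.

{\bf Theorem \ref{quadratic}} {\it If $\lambda$ and $\theta$ are positive quadratic units of the same norm, then $F_\lambda$ and $F_\theta$ embed in each other.}

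{\bf Theorem \ref{rational}} {\it If $P$ contains two multiplicatively independent rational numbers, then \ft\ embeds in $G(I;A,P)$.}

Section \ref{sign} shows that the norm cannot be ignored, and this completes the classification.

{\bf Theorem \ref{classification}} {\it Up to mutual embeddability, the exceptional groups form exactly three classes, represented by $F$, $F_{\tau^2}$ and \ft. Each of these embeds in the next. No other Bieri--Strebel group embeds in any of them. Two groups that are not exceptional embed in each other if and only if $P=P'$ and each of $A$, $A'$ contains a scaled copy of the other.}

Torsion in the abelianisation was considered in \cite{bnr} as a possible obstruction to embedding in $F$, and Question 10.1 there asks whether a finitely presented subgroup of $F$ can have such torsion. Section \ref{torsionsec} gives the answer.

{\bf Theorem \ref{torsion}} {\it Every finite abelian group is a direct summand of the abelianisation of a subgroup of $F$ of type $F_\infty$.}

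Several ideas come from earlier work. The proof of rigidity starts from the dichotomy theorem of Hyde and Moore \cite{hm}. For noncyclic $P$, Bieri and Strebel proved that \emph{isomorphisms} are induced by piecewise linear maps \cite{bs}, and jumps of the slope along orbits were used for rigidity on the circle by Minakawa \cite{minakawa} and Liousse \cite{liousse}. Section \ref{units} was suggested by Minakawa's theorem that all suspensions of hyperbolic matrices in $\mathrm{SL}_2(\zz)$ with positive trace are almost equivalent, see Dehornoy and Shannon \cite{ds}. That theorem is the counterpart for flows of the case of norm $1$. Our argument is one-dimensional and also covers norm $-1$, which is the case of Cleary's groups. Section \ref{ratsec} adapts Thurston's construction of affine automorphisms from multitwists \cite{thurston}. The first circle map with rational slopes and periodic renormalisation was found in \cite{bhm}.

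One case of the embedding problem is not settled here. When the source is exceptional with quadratic slopes, we do not determine all its possible targets. See Section \ref{conclusions}.

\section{Definition and first properties}

Maps act on the left. We write $t_b(x)=x+b$, $t=t_1$ and $m_p(x)=px$. A subset of an open interval is \emph{locally finite} if it meets every compact subinterval in a finite set. A homeomorphism between open intervals is \emph{locally PL} if it is affine on each component of the complement of a locally finite set. The group of increasing piecewise linear homeomorphisms of a compact interval $I$ is $\PL(I)$. An \emph{orbital} of an element or a subgroup is a component of the set of points that it moves.

\begin{defn}
A \emph{pair} $(A,P)$ consists of a nontrivial subgroup $P$ of $\rr_{>0}$ and a nonzero $\zz[P]$-submodule $A$ of $\rr$. For a compact interval $I$ with endpoints in $A$, the group $G(I;A,P)$ consists of the elements of $\PL(I)$ with slopes in $P$ and breakpoints in $A$.

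The pair is \emph{exceptional} if $P=\langle\lambda\rangle$, where $\lambda>1$ is an integer or a quadratic unit, and $A$ is a finitely generated $\zz[P]$-module contained in $s\qq(\lambda)$ for some real $s$.
\end{defn}

The module $A$ is dense in $\rr$. Every affine piece of an element of $G(I;A,P)$ belongs to the group
$$
\Gamma(A,P)=\{x\mapsto px+b \mid p\in P,\ b\in A\}.
$$
Given $p>1$ in $P$ and $a<a+e<b$ in $A$, there is a homeomorphism with support $(a,b+pe)$ whose slopes on $[a,a+e]$, $[a+e,b]$ and $[b,b+pe]$ are $p$, $1$ and $p^{-1}$. We call it a \emph{trapezoid}. The supports of trapezoids form a base for the topology of $\rr$.

\begin{lem}\label{affine}
If $P\le P'$ and $sA\subseteq A'$ for some $s\ne0$, then $G(I;A,P)$ embeds in $G(I';A',P')$ for all $I$ and $I'$.
\end{lem}

\begin{proof}
We may take $s>0$. Conjugate by a map $x\mapsto psx+c$, with $p\in P$ and $c\in A'$, which takes $I$ into $I'$.
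\end{proof}

In particular, an exceptional group with $P=\langle\lambda\rangle$ and the group $F_\lambda$ embed in each other.

Let $G=G(I;A,P)$, let $J$ be the interior of $I$, and let $A_0$ be the submodule generated by the elements $(p-1)a$ with $p\in P$ and $a\in A$. We need two results from \cite{bs}. The first is that two intervals with endpoints in $A$ are related by a homeomorphism with slopes in $P$ and breakpoints in $A$ whenever their lengths are congruent modulo $A_0$ \cite[Theorem A4.1]{bs}. It has the following consequence.

\begin{lem}\label{extend}
If $\gamma\in\Gamma(A_0,P)$ and $U$ is a compact interval with $U\cup\gamma U\subset J$, then some element of $G$ agrees with $\gamma$ on $U$.
\end{lem}

\begin{proof}
Enlarge $U$ so that its endpoints lie in $A$. Each endpoint is congruent to its image modulo $A_0$, so $\gamma|_U$ extends over both components of $I\setminus U$.
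\end{proof}

The second is that the commutator subgroup $B'$ of the group $B$ of elements with compact support in $J$ is simple \cite[Section 10]{bs}.

\begin{prop}\label{semiconj}
Let $\phi:G\to\PL(I')$ be an injective homomorphism. Then there are an orbital $K$ of $\phi(G)$ and a monotone surjection $\psi:K\to J$ with $\psi\circ\phi(g)=g\circ\psi$ for all $g\in G$.
\end{prop}

\begin{proof}
Choose $K$ so that $\phi(B')$ acts nontrivially on it. The kernel of the action of $G$ on $K$ meets $B'$ trivially, so it centralises $B'$. Every open interval in $J$ supports a nontrivial commutator of trapezoids, so this kernel is trivial.

Now we use \cite[Theorem 2]{hm}. Suppose that a subgroup of $\PL([0,1])$ has orbitals $J$ and $K$, that the supports of its elements induce a base for the topology of $J$, and that every element acting trivially on $K$ acts trivially on $J$. The theorem says that there is an equivariant monotone surjection $K\to J$. Apply it to the action of $G$ on disjoint copies of $J$ and $K$.
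\end{proof}

\section{Cocycles}

Let $\DD$ be the space of functions $\rr\to\rr$ with locally finite support, and let $\Gamma=\Gamma(A,P)$. By a \emph{cocycle} we mean a function $\sigma:\Gamma\times\rr\to\rr$ such that $\sigma(\gamma,\cdot)\in\DD$ for every $\gamma$, and
$$
\sigma(\gamma\delta,x)=\sigma(\gamma,\delta x)+\sigma(\delta,x).
$$
It is a \emph{coboundary} if $\sigma(\gamma,x)=j(\gamma x)-j(x)$ for some $j\in\DD$. The example to keep in mind records the jumps of the logarithm of the slope in a piecewise linear action.

\begin{prop}\label{vanishing}
If $(A,P)$ is not exceptional, then every cocycle is a coboundary.
\end{prop}

\begin{proof}
Write $\sigma(b,x)$ for $\sigma(t_b,x)$. Since translations commute, for $b,c\in A$ we have
\begin{equation}\label{commute}
\sigma(c,x+b)-\sigma(c,x)=\sigma(b,x+c)-\sigma(b,x).
\end{equation}
It is enough to subtract coboundaries until $\sigma$ vanishes on a dense subgroup $A_1$ of $A$. Indeed, \eqref{commute} then shows that each $\sigma(b,\cdot)$ is invariant under $A_1$, and an element of $\DD$ with a dense group of periods is zero. If $\gamma$ has slope $p$, the relation $\gamma t_b=t_{pb}\gamma$ shows in turn that $\sigma(\gamma,\cdot)$ is invariant under $A$, and so is zero.

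Rescale so that $1\in A$. The equation $j(x+1)-j(x)=\sigma(1,x)$ has a solution $j\in\DD$ vanishing on $[0,1)$, so we may assume that $\sigma(1,\cdot)=0$. By \eqref{commute}, each $\sigma(b,\cdot)$ is then a finitely supported function on $\rr/\zz$.

\smallskip
{\it Case 1: $A$ contains an irrational number $e$.} Put $A_1=\zz+\zz e$. If $A_1$ had finite index in $A$, then $A$ would be isomorphic to $\zz^2$. Then $P$ would be a group of positive units in a real quadratic order, hence cyclic, and the pair would be exceptional. So $A/A_1$ is infinite.

For a coset $C$ of $A_1$ in $\rr$, let $\Sigma(C)$ be the sum of $\sigma(e,x)$ over $x\in C/\zz$. Summing \eqref{commute} with $c=e$ gives $\Sigma(C+b)=\Sigma(C)$ for all $b\in A$. Only finitely many cosets have $\Sigma(C)\ne0$, so $\Sigma$ vanishes. Each $C/\zz$ is an infinite orbit of $t_e$. Hence $\sigma(e,x)=j(x+e)-j(x)$ for a finitely supported function $j$ on $\rr/\zz$. After subtracting the coboundary of $j$, the cocycle vanishes on $A_1$.

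\smallskip
{\it Case 2: $A\subseteq\qq$.} Then $P\le\qq_{>0}$. We claim that there is $\lambda=p/q>1$ in $P$, in lowest terms, such that $A_1=\zz[1/p]$ has infinite index in $A$. If some $\lambda>1$ in $P$ is not an integer, it will do, because $A$ contains $\zz[1/pq]$. Otherwise $P$ is discrete, so it is generated by an integer $p$. The index is then infinite because the pair is not exceptional.

Let $m=m_\lambda$. The relation $mt^q=t^pm$ shows that $\sigma(m,\cdot)$ has period $q$. Its support is therefore $X+q\zz$ for a finite set $X$. Call a coset of $A_1$ in $\rr$ \emph{bad} if it contains a point $\lambda^{-i}x$ with $x\in X$ and $i\ge0$, and \emph{good} otherwise. From $m^kt_{\lambda^{-k}}=tm^k$ we get
$$
\sigma(\lambda^{-k},x)=\sum_{i=0}^{k-1}\Big(\sigma(m,\lambda^ix)-\sigma\big(m,\lambda^i(x+\lambda^{-k})\big)\Big).
$$
The right-hand side is zero on every good coset. The numbers $\lambda^{-k}$ with $k\ge0$ generate $A_1$, so $\sigma(c,x)=0$ whenever $c\in A_1$ and $x$ lies in a good coset.

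If $x\in X$ is irrational, the numbers $\lambda^{-i}x$ lie in distinct cosets of $\qq$. If $x$ is rational, they lie in $xA_1$, which meets finitely many cosets of $A_1$. So there is an $N$ such that every coset of $\qq$ contains at most $N$ bad cosets. Choose a set $Y$ of $N+1$ elements of $A$ that are distinct modulo $A_1$. For each coset $C$ of $A_1$ there is $b_C\in Y$ such that $C+b_C$ is good. Put $j(x)=-\sigma(b_C,x)$ for $x\in C$. As $Y$ is finite, $j\in\DD$. For $c\in A_1$ and $x\in C$, equation \eqref{commute} with $b=b_C$ gives $\sigma(c,x)=j(x+c)-j(x)$. After subtracting the coboundary of $j$, the cocycle vanishes on $A_1$.
\end{proof}

\section{Rigidity}\label{rigidity}

A \emph{step function} on an open interval is a real function that is defined and locally constant outside a locally finite set. We identify two step functions that agree outside such a set.

\begin{thm}\label{rigid}
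Suppose that $(A,P)$ is not exceptional, and let $\phi$ be an injective homomorphism from $G=G(I;A,P)$ to $\PL(I')$. Then there are an orbital $K$ of $\phi(G)$ and a locally PL homeomorphism $h:J\to K$ such that $\phi(g)|_K=hgh^{-1}$ for all $g\in G$.
\end{thm}

\begin{proof}
Take $\psi:K\to J$ from Proposition \ref{semiconj}, and let $\omega$ be the image under $\psi$ of Lebesgue measure on $K$. It is a finite measure which is positive on every open subinterval of $J$. Its atoms are the points whose preimage is a nontrivial interval, so they form a $G$-invariant set. Each $\phi(g)$ has finitely many breakpoints. Hence, outside a finite set, the measure $g^*\omega:X\mapsto\omega(gX)$ is a positive step function times $\omega$. We have to show that $\omega$ is a step function times Lebesgue measure, for then $h=\psi^{-1}$ is as required.

First we pass to the line. Let $\Gamma_0=\Gamma(A_0,P)$. The pair $(A_0,P)$ is not exceptional, since $A_0=(\lambda-1)A$ when $P=\langle\lambda\rangle$. Choose $b>0$ in $A_0$ and an interval $[s,s+b]\subset J$. Let $\tilde\omega$ be the $b$-periodic measure on $\rr$ that agrees with $\omega$ on $[s,s+b)$. On a small one-sided neighbourhood of any point, an element of $\Gamma_0$ has the form $t_b^{\,i}\gamma_1t_b^{\,k}$, where $\gamma_1\in\Gamma_0$ takes a subinterval of $[s,s+b]$ into $[s,s+b]$. By Lemma \ref{extend}, $\gamma_1$ agrees there with an element of $G$. So for each $\gamma\in\Gamma_0$ there is a unique step function $c(\gamma)$ with
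$$
\gamma^*\tilde\omega=e^{c(\gamma)}\tilde\omega\quad\text{outside a locally finite set.}
$$
For the same reason, the set $O$ of atoms of $\tilde\omega$ is $\Gamma_0$-invariant, the atoms of $\omega$ are the points of $O\cap J$, and $\omega$ is a step function times $\tilde\omega$ outside a locally finite subset of $J$.

By uniqueness, $c(\gamma\delta)=c(\gamma)\circ\delta+c(\delta)$. So the jump of $c(\gamma)$ at $x$ defines a cocycle. By Proposition \ref{vanishing} it is the coboundary of some $j\in\DD$. Let $f$ be a step function whose jumps are given by $j$, with arbitrary values at the jumps. Then $c(\gamma)-f\circ\gamma+f$ has no jumps, so it is a constant $\chi(\gamma)$. The measure $\omega_1=e^{-f}\tilde\omega$ satisfies
\begin{equation}\label{homog}
\gamma^*\omega_1=e^{\chi(\gamma)}\omega_1\quad\text{outside a locally finite set.}
\end{equation}
The map $\chi:\Gamma_0\to\rr$ is a homomorphism, so it vanishes on the commutator subgroup. This subgroup is a dense group $A_1$ of translations.

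Next we show that $O$ is empty. For $x\in O$ put
$$
\sigma'(\gamma,x)=\log\omega_1(\{\gamma x\})-\log\omega_1(\{x\})-\chi(\gamma),
$$
and put $\sigma'(\gamma,x)=0$ for $x\notin O$. By \eqref{homog} this is a cocycle, so it is the coboundary of some $j'\in\DD$. Then $\log\omega_1(\{x\})-j'(x)$ is constant on each $A_1$-orbit in $O$. If $O$ were not empty, a bounded interval would contain infinitely many atoms of equal mass, which is impossible.

Locally finite sets are therefore null, and \eqref{homog} shows that $\omega_1$ is invariant under $A_1$. So $\omega_1$ is a multiple of Lebesgue measure, and $\omega$ has the required form.
\end{proof}

\begin{thm}\label{criterion}
If $(A,P)$ is not exceptional, then $G(I;A,P)$ embeds in $G(I';A',P')$ if and only if $P\le P'$ and $sA\subseteq A'$ for some $s\neq0$.
\end{thm}

\begin{proof}
The condition is sufficient by Lemma \ref{affine}. Conversely, let $\phi$ be an embedding, and let $U\subset J$ be an open interval on which the map $h$ of Theorem \ref{rigid} is affine, say $h(x)=sx+c$. Given $p>1$ in $P$ and $a\in A\cap U$, there is a trapezoid $g$ supported in $U$ with a slope $p$ and a breakpoint $a$. Then $\phi(g)$ has a slope $p$ and a breakpoint $sa+c$. Hence $P\le P'$ and $s(A\cap U)+c\subseteq A'$. The differences of elements of $A\cap U$ generate $A$, so $sA\subseteq A'$.
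\end{proof}

The first part of the following corollary answers \cite[Question 2]{bhm}. The second shows that Brin's question has a negative answer with any finitely generated group of piecewise linear maps of the interval in place of $F$.

\begin{cor}
\begin{enumerate}
\item For a rational number $q>1$, the group $F_q$ embeds in $F$ if and only if $q$ is an integer.
\item No finitely generated subgroup of $\PL(I)$ contains a copy of every finitely presented subgroup of $\PL(I)$.
\end{enumerate}
\end{cor}

\begin{proof}
For an integer $q$ the embedding is well known, see \cite{bcs}. Otherwise Theorem \ref{criterion} applies, and $q\notin\langle2\rangle$. For (2), a finitely generated subgroup lies in $G(I;\rr,P')$ with $P'$ finitely generated. So $P'$ misses some odd prime $p$. Stein's group $F_{2,p}$ is finitely presented \cite{stein}, and it does not embed in $G(I;\rr,P')$.
\end{proof}

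\section{Quadratic units}\label{units}

A quadratic unit $\lambda>1$ satisfies $\lambda^2=n\lambda+\epsilon$, where either $\epsilon=1$ and $n\ge1$, or $\epsilon=-1$ and $n\ge3$. Its norm is $-\epsilon$. The group $\Gamma(\zz[\lambda],\langle\lambda\rangle)$ is generated by $t$ and $m_\lambda$. We begin with a way of recognising its action on the line.

\begin{lem}\label{recognise}
Let $\theta>1$ be a quadratic unit with $\theta^2=k\theta+\epsilon$. Let $u$, $v$ and $E$ be increasing locally PL homeomorphisms of $\rr$ such that
$$
uv=vu,\qquad EvE^{-1}=u,\qquad EuE^{-1}=u^kv^{\epsilon}.
$$
Suppose that $u$ is a positive translation, that $v(x)>x$ for all $x$, and that $E(0)=0$. If $\epsilon=-1$, suppose also that $v(0)<u(0)$. Then there is an increasing homeomorphism $h$ of $\rr$ with $h(0)=0$ and
$$
hth^{-1}=v,\qquad ht_\theta h^{-1}=u,\qquad hm_\theta h^{-1}=E.
$$
If the affine pieces of $u$, $v$ and $E$ lie in $\Gamma(A,P)$ and their breakpoints lie in $A$, then $F_\theta$ embeds in $G(I;A,P)$.
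\end{lem}

\begin{proof}
Translation number is a homomorphism on $\langle u,v\rangle$, and ratios of translation numbers are invariant under conjugation by $E$. So the ratio $r>0$ of the translation numbers of $u$ and $v$ satisfies $r=k+\epsilon/r$. If $\epsilon=-1$ we also have $r\ge1$. Hence $r=\theta$.

Thus $v$ induces a piecewise linear homeomorphism of the circle $\rr/\langle u\rangle$ with irrational rotation number. By Denjoy's theorem, which holds for such maps \cite[Chapter VI]{herman}, it is conjugate to a rotation. This gives $h$ satisfying the first two equations, and we can arrange that $h(0)=0$. The map $h^{-1}Eh$ fixes $0$ and conjugates $t$ to $t_\theta$ and $t_\theta$ to $t_{\theta^2}$. So it agrees with $m_\theta$ on the dense set $\zz[\theta]$, and hence everywhere.

For the last statement, $h(\zz[\theta])$ is the orbit of $0$ under $\langle u,v\rangle$, so it lies in $A$. Each element of $hF_\theta h^{-1}$ is made of finitely many restrictions of elements of $\langle u,v,E\rangle$, joined at points of this orbit. So $hF_\theta h^{-1}\le G([0,h(1)];A,P)$, and Lemma \ref{affine} applies.
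\end{proof}

Fix $\lambda$, $n$ and $\epsilon$ as above, and write $m=m_\lambda$. We will construct $u$, $v$ and $E$ with $k=n+1$ whose slopes are powers of $\lambda$. Put
$$
\mu=\begin{cases}\lambda^2&\text{if }\epsilon=1,\\ \lambda&\text{if }\epsilon=-1,\end{cases}
\qquad a=\frac{\mu^2}{\mu^2-1},\qquad \ell=\frac{\mu}{\mu-1}.
$$
Then $\mu>2$ and $1<a<\ell\le\lambda$. For $\epsilon=1$ the last inequality holds because $\lambda^2-1=n\lambda\ge\lambda$. Define
$$
S(x)=\begin{cases}x/\mu&\text{if }0\le x\le a,\\ \mu(x-1)&\text{if }a\le x\le\ell,\\ x&\text{otherwise,}\end{cases}
\qquad\qquad S_c=m_c^{-1}Sm_c .
$$
The maps $S_\lambda$ and $S_\mu$ are supported in $[0,1]$. The next lemma says that a point which crosses the support of $S$ in unit steps loses one step, and undergoes a small copy of $S$.

\begin{lem}\label{tent}
If $x\in[0,1]$ and $(tS)^i(x)\ge\ell$, then $(tS)^i(x)=S_\mu(x)+i-1$.
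\end{lem}

\begin{proof}
Using $a=1+a/\mu^2$ and $\ell=1+\ell/\mu$, we compute three steps of $tS$:
$$
\begin{array}{ll}
x\mapsto 1+x/\mu\mapsto 1+1/\mu+x/\mu^2\mapsto 2+x/\mu\quad&\text{for }0\le x\le a/\mu,\\[2pt]
x\mapsto 1+x/\mu\mapsto 1+x\mapsto 1+\mu x&\text{for }a/\mu\le x\le\ell/\mu,\\[2pt]
x\mapsto 1+x/\mu\mapsto 1+x\mapsto 2+x&\text{for }\ell/\mu\le x\le1.
\end{array}
$$
In each case $(tS)^3(x)=S_\mu(x)+2>\ell$. Once the orbit has reached $[\ell,\infty)$, the quantity $(tS)^i(x)-i$ no longer changes.
\end{proof}

\begin{thm}\label{quadratic}
If $\lambda$ and $\theta$ are positive quadratic units of the same norm, then $F_\lambda$ and $F_\theta$ embed in each other.
\end{thm}

\begin{proof}
Since $F_{1/\lambda}=F_\lambda$, it is enough to treat $\lambda,\theta>1$ with $\lambda^2=n\lambda+\epsilon$ and $\theta^2=(n+1)\theta+\epsilon$.

For a homeomorphism $g$ supported in $[0,c]$, let $g^{[c]}$ be the homeomorphism that agrees with $g$ on $[0,c]$ and commutes with $t_c$. If $\epsilon=1$, let $T=S_\lambda^{[\lambda]}$ and $T_1=S_\lambda^{[1]}$. If $\epsilon=-1$, let $T$ and $T_1$ be the identity. Put
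$$
u=t_\lambda,\qquad v=T^{-1}\,t\,S^{[\lambda]}.
$$
These maps commute, and $v(0)=1<u(0)$. Also $v(x)>x$ for all $x$, because $0\le x-S(x)\le\mu/(\mu+1)<1$. Let $H$ be the homeomorphism equal to $v^it^{-i}$ on $[i,i+1]$, so that $Ht=vH$, and put
$$
E=mH^{-1}.
$$
Then $E=m$ on $[0,1]$, and $EvE^{-1}=mtm^{-1}=u$.

We compute $EuE^{-1}$. Take $x\in[0,1)$, and let $i$ be the least positive integer with $(tS)^i(x)\ge\lambda$. The intermediate points of the orbit lie in $[1,\lambda)$, where $T$ is the identity, and the last one lies in $[\lambda,\lambda+1)$. So Lemma \ref{tent} gives
$$
u^{-1}H(x+i)=u^{-1}v^i(x)=T_1^{-1}\big(S_\mu(x)+i-1-\lambda\big)\in[0,1).
$$
Now $H$ is the identity on $[0,1)$, and $H^{-1}uH$ commutes with $t$. It follows that $H^{-1}u^{-1}H=T_1^{-1}t_{-\lambda-1}S_\mu^{[1]}$. Since $\lambda+1=(n+1)+\epsilon/\lambda$, this says that
$$
H^{-1}uH=t^{\,n+1}\,\big(S_\mu^{[1]}\big)^{-1}\,t_{\epsilon/\lambda}\,T_1.
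$$
Conjugation by $m$ takes $S_c^{[1]}$ to $S_{c/\lambda}^{[\lambda]}$. Hence
$$
EuE^{-1}=\begin{cases}u^{n+1}\,T^{-1}\,t\,S^{[\lambda]}=u^{n+1}v&\text{if }\epsilon=1,\\[2pt]
u^{n+1}\,\big(S^{[\lambda]}\big)^{-1}t^{-1}=u^{n+1}v^{-1}&\text{if }\epsilon=-1.\end{cases}
$$
The affine pieces of $u$, $v$ and $E$ lie in $\Gamma(\zz[\lambda],\langle\lambda\rangle)$, and their breakpoints lie in $(\mu^2-1)^{-1}\zz[\lambda]$. By Lemmas \ref{recognise} and \ref{affine}, $F_\theta$ embeds in $F_\lambda$.

For the opposite embedding we use $h^{-1}$, where $h$ is given by Lemma \ref{recognise}. Let $\HH$ be the set of one-sided germs of elements of $\langle u,v,E\rangle$. It is closed under composition and inversion. We claim that it contains every one-sided germ of $t$ and of $m$. In what follows, a germ at a point of an interval is taken on a side that lies in the interval.

The set $\HH$ contains all germs of $u$. It contains the germs of $m$ on $[0,1]$, and so those of $m^{-1}$ and $m_\mu^{-1}$ on $[0,\lambda]$. The map $S^{-1}$ is $m_\mu$ on $[0,a/\mu]$, is $tm_\mu^{-1}$ on $[a/\mu,\ell]$, and is the identity on $[\ell,\lambda]$. Therefore:
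\begin{itemize}
\item[$(*)$] the germ of $S^{-1}$ at $y\in[0,\lambda]$ lies in $\HH$ if $y<a/\mu$, or if the germ of $t$ at $y/\mu$ does.
\end{itemize}
We have $t=Tv(S^{[\lambda]})^{-1}$. So the germ of $t$ at $y\in[0,\lambda]$ lies in $\HH$ if those of $S^{-1}$ at $y$ and of $T^{-1}$ at $y+1$ do. The latter germ is trivial if $\epsilon=-1$ or $y<\lambda-1$. Otherwise it is a germ of $um^{-1}S^{-1}mu^{-1}$, and it lies in $\HH$ if the germ of $S^{-1}$ at $\lambda(y+1-\lambda)$ does. By $(*)$, for this it suffices that $\HH$ contain the germ of $t$ at $(y+1-\lambda)/\lambda$, a point smaller than $y/\lambda$.

Thus $\HH$ contains the germs of $t$ on $[0,c]$ for some $c>0$, and whenever it contains them on $[0,c]$, it contains them on $[0,\min(\lambda c,\lambda)]$. So it contains them on $[0,\lambda]$, and then everywhere, because $t$ commutes with $u$. Finally $m=u^imt^{-i}$ for all $i$, which proves the claim.

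By the claim and compactness, $h^{-1}th$ and $h^{-1}mh$ are locally PL with pieces in $\Gamma_\theta=\Gamma(\zz[\theta],\langle\theta\rangle)$. Their breakpoints are fixed by nontrivial elements of $\Gamma_\theta$, so they lie in $\qq(\theta)$. The relations $tu=ut$ and $m=u^imt^{-i}$ show that these breakpoints fall into finitely many $\Gamma_\theta$-orbits. So they all lie in $N^{-1}\zz[\theta]$ for some integer $N$. Also $h^{-1}(\zz[\lambda])$ is the orbit of $0$ under $h^{-1}\langle t,u\rangle h$, so it lies in $\zz[\theta]$. Hence $h^{-1}F_\lambda h\le G([0,1];N^{-1}\zz[\theta],\langle\theta\rangle)$, and this group embeds in $F_\theta$.
\end{proof}

The units $(\sqrt{n^2+4}-n)/2$ studied by Cleary all have norm $-1$. So his groups embed in one another.

\section{Rational slopes}\label{ratsec}

Theorem \ref{quadratic} makes it easier to embed \ft, since it is enough to embed $F_\theta$ for one unit $\theta$ of norm $-1$, and we are free to take $\theta$ very large.

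\begin{prop}\label{grid}
Let $(r_j)_{j\in\zz}$ be a sequence in $P$ of period $n$ with $r_{-j}=r_j^{-1}$. Suppose that
$$
r_1+\dots+r_n=z-z^{-1}
$$
for some $z\in P$. If $\theta>1$ satisfies $\theta^2=n\theta+1$, then $F_\theta$ embeds in $G(I;A,P)$.
\end{prop}

\begin{proof}
By Lemma \ref{affine} we may take $A=\zz[P]$, the subring of $\rr$ generated by $P$. Put $\rho=z-z^{-1}$. For $i\in\zz$ let $f_i$ be the homeomorphism of $\rr$ that fixes $0$ and has slope $r_{j-i}$ on $[j,j+1]$. Then $f_i(X+n)=f_i(X)+\rho$ and $f_{i+n}=f_i$.

Divide the $(X,Y)$-plane into the strips $i\le Y\le i+1$. On the $i$-th strip use the coordinates
$$
\xi=f_i(X),\qquad \eta=Y-i,
$$
and foliate it by the segments on which $z\xi+\eta$ is constant. The segments join up to form leaves, each of which crosses every horizontal line once. Identify the set of leaves with $\rr$ by means of the coordinate $f_0(X)$ on the line $Y=0$. Following a leaf down through a strip adds $z^{-1}$ to $\xi$, and passing from one strip to the next applies $f_if_{i+1}^{-1}$. All these transition maps have pieces in $\Gamma(A,P)$ and breakpoints in $A$.

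The translations by $(n,0)$ and $(0,n)$ preserve the foliation. They induce commuting maps $u=t_\rho$ and $v$ of the set of leaves. The map $v$ is a product of transition maps. It satisfies $v(x)>x$, because $X$ increases as one goes down a leaf.

Let $R(X,Y)=(Y,X)$. Let $W$ be given on the $i$-th strip by
$$
(\xi,\eta)\mapsto(\xi+\rho(\eta+i),\ \eta).
$$
On the line $Y=i$ both adjacent formulas give $X\mapsto X+in$, so $W$ is a homeomorphism. On the square $[j,j+1]\times[i,i+1]$ we have $d\xi=r_{j-i}\,dX$. So $R$ acts there by $(d\xi,d\eta)\mapsto r_{i-j}(d\eta,d\xi)$, and $WR$ acts by
$$
(d\xi,d\eta)\mapsto r_{i-j}(\rho\,d\xi+d\eta,\ d\xi).
$$
Since $z\rho+1=z^2$, this multiplies the form $z\,d\xi+d\eta$ by $zr_{i-j}$. Hence $WR$ permutes the leaves and induces a map $E$ of $\rr$ with $E(0)=0$.

For $0\le\eta\le1$, the leaf through $(j+\eta,0)$ has coordinate $f_0(j)+r_j\eta$. Its image meets the bottom of the $j$-th strip at $\xi=\rho(\eta+j)+\eta/z=\rho j+z\eta$. So $E$ is increasing and locally PL, with pieces in $\Gamma(A,P)$ and breakpoints in $A$.

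The map $R$ interchanges the two translations. The map $W$ commutes with the translation by $(n,0)$, and it conjugates the translation by $(0,n)$ to the translation by $(n^2,n)$. Hence $EvE^{-1}=u$ and $EuE^{-1}=u^nv$, and Lemma \ref{recognise} applies.
\end{proof}

For example,
$$
12-\tfrac1{12}=1+1+1+1+\big(2+\tfrac12\big)+\big(3+\tfrac13\big)+\big(\tfrac43+\tfrac34\big).
$$
So $F_\theta$ embeds in $F_{2,3}$ for $\theta=5+\sqrt{26}$, and therefore so does \ft.

\begin{thm}\label{rational}
If $P$ contains two multiplicatively independent rational numbers, then \ft\ embeds in $G(I;A,P)$.
\end{thm}

\begin{proof}
We may assume that $P$ is generated by these two numbers, so that $P\cong\zz^2$. Fix $z_0>1$ in $P$. The elements of $P\cap(1,z_0)$ form an infinite subset of $\zz^2$ that lies in a strip of irrational slope. The valuation at a prime is a linear form with integer coefficients. If it is not zero on $P$, it takes each value only finitely often on this subset. So there is $p=a/b\in P\cap(1,z_0)$, in lowest terms, whose valuation at every prime is at least as large in absolute value as that of $z_0$. Then $z_0^{\pm1}\in(ab)^{-1}\zz$.

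Let $z=z_0^{\,N}$, so that $z-z^{-1}\in(ab)^{-N}\zz$. The fraction $p^k+p^{-k}=(a^{2k}+b^{2k})/(ab)^k$ is in lowest terms. So we can choose integers $d_N,\dots,d_1$ in $[0,ab)$, one after the other, such that
$$
c=z-z^{-1}-\sum_{k=1}^N d_k\,(p^k+p^{-k})
$$
is an integer. Since $c\ge z_0^{\,N}-1-2abNp^N$ and $p<z_0$, we have $c\ge1$ for large $N$.

Put $n=c+2\sum d_k$. Arrange $c$ copies of $1$, and $d_k$ copies of each of $p^k$ and $p^{-k}$, in a sequence indexed by $\zz/n\zz$ with $r_{-j}=r_j^{-1}$. This is possible because $c\ge1$ and $c\equiv n \pmod 2$. Now apply Proposition \ref{grid} and Theorem \ref{quadratic}.
\end{proof}

\section{The sign of the norm}\label{sign}

A bar will denote Galois conjugation in a real quadratic field. An affine piece with a slope of norm $1$ preserves the order of the conjugates, while a piece with slope $\tau$ reverses it. To turn this into an obstruction, we show that the conjugates along an orbit of a circle map must run from one end of the line to the other.

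We use the following standard facts \cite[Chapters VI and VII]{herman}. Let $f$ be a piecewise linear circle homeomorphism with irrational rotation number, and let $q_n$ be the denominators of the convergents of that number. Write $Df$ for the left derivative. The map $f$ is conjugate to a rotation, it is ergodic for Lebesgue measure, and it satisfies the Denjoy inequality
\begin{equation}\label{denjoy}
C^{-1}\le Df^{q_n}\le C
\end{equation}
with $C$ independent of $n$. Let $U$ be the short arc between a point and its image under $f^{q_n}$, open on the left and closed on the right. The arcs $f^iU$ with $0\le i<q_{n+1}$ are disjoint, and together with their images under $f^{-q_n}$ they cover the circle. Since $\log Df$ has bounded variation, each $Df^i$ with $0\le i<q_{n+1}$ varies by a bounded factor on $U$. Hence there is a constant $C_1$ such that
\begin{equation}\label{tower}
C_1^{-1}\le|U|\sum_{i=0}^{q_{n+1}-1}Df^i(x)\le C_1\qquad\text{for all }x\in U.
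\end{equation}

\begin{lem}\label{crossing}
Let $\lambda>1$ be a quadratic unit of norm $1$. Let $f$ be a bijection of $(s,s']$ with finitely many affine pieces, all in $\Gamma(\zz[\lambda],\langle\lambda\rangle)$, which induces a circle homeomorphism with irrational rotation number. If $x\in\qq(\lambda)\cap(s,s']$, then $\overline{f^j(x)}$ tends to $+\infty$ as $j$ tends to one end of $\zz$, and to $-\infty$ as $j$ tends to the other.
\end{lem}

\begin{proof}
Put $x_i=f^i(x)$, $y_i=\bar x_i$ and $D_i=Df^i(x)$. Let $\beta$ be the function equal to $p\bar b$ on an interval where $f$ is $y\mapsto py+b$. Since $\bar p=p^{-1}$, we have $D_{i+1}y_{i+1}=D_iy_i+\beta(x_i)D_i$.

For $j\neq0$, let $Z_j$ be the sum of the $D_i$ over $0\le i<j$ or over $j\le i<0$, according to the sign of $j$. Let $\nu_j$ be the probability measure that gives mass $D_i/Z_j$ to $x_i$ for these $i$. Then
\begin{equation}\label{height}
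D_jy_j=y_0+\operatorname{sign}(j)\,Z_j\int\beta\,d\nu_j .
\end{equation}
By \eqref{denjoy}, the sum $Z_j$ has a term comparable to $D_0=1$ and a term comparable to $D_j$ for each $n$ with $q_n<|j|$. So $Z_j\to\infty$ and $Z_j/D_j\to\infty$ as $|j|\to\infty$. Consequently, for every bounded function $w$,
\begin{equation}\label{conformal}
\int w\,d\nu_j-\int(w\circ f)\,Df\,d\nu_j\longrightarrow0 .
\end{equation}

We claim that $\nu_j$ tends weakly to normalised Lebesgue measure. This is a version of the uniqueness of automorphic measures of Douady and Yoccoz \cite{dy}. For an arc $U$ as above, \eqref{conformal} gives $\nu_j(f^iU)-\int_UDf^i\,d\nu_j\to0$. Summing over $0\le i<q_{n+1}$ and using \eqref{tower}, we get $\limsup\nu_j(U)\le C_1|U|$. Any arc can be covered by a row of adjacent arcs of this kind with arbitrarily small excess. So any weak limit of the $\nu_j$ has a bounded density. By \eqref{conformal} this density is $f$-invariant, and by ergodicity it is constant. This proves the claim.

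Thus $\int\beta\,d\nu_j$ tends to the mean $\beta_0$ of $\beta$. If $\beta_0\ne0$, the lemma follows from \eqref{height}. Suppose that $\beta_0=0$. Let $j=q_n$, where $n$ is large and has the parity for which $x_j$ lies just to the left of $x$. By \eqref{tower} we have $|x_j-x|\,Z_j\le C_1$. By \eqref{denjoy} and \eqref{height} we have $y_j-y_0=o(Z_j)$. So the norm $(x_j-x)(y_j-y_0)$ tends to $0$. But the numbers $x_j-x$ are nonzero and lie in $N^{-1}\zz[\lambda]$ for a fixed integer $N$, so their norms are at least $N^{-2}$ in absolute value. This is a contradiction.
\end{proof}

\begin{prop}\label{norm}
If $\lambda>1$ is a quadratic unit of norm $1$, then \ft\ does not embed in $F_\lambda$.
\end{prop}

\begin{proof}
Let $\phi$ be an embedding, and take $\psi$ from Proposition \ref{semiconj}. After conjugating $\phi$ by $x\mapsto1-x$ if necessary, we may assume that $\psi$ is increasing. For $x\in(0,1)$ put $\hat x=\min\psi^{-1}(x)$, so that $\widehat{gx}=\phi(g)\hat x$. Each $x\in\zz[\tau]\cap(0,1)$ is the right endpoint of the support of a trapezoid $g\in\ft$. Then $\hat x$ is the right endpoint of an orbital of $\phi(g)$, so $\hat x\in\qq(\lambda)$.

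Choose $s<s'$ in $\zz[\tau]\cap(0,1)$ with $s'-s=\tau^k$ for some $k$. Let $r$ be the rotation of $(s,s']$ that adds $\tau^{k+1}$ on $(s,s+\tau^{k+2}]$ and subtracts $\tau^{k+2}$ on the rest. For \ft\ we have $A_0=\zz[\tau]$, so the two pieces of $r$ extend to elements of \ft\ by Lemma \ref{extend}. Their images under $\phi$ define a bijection $f$ of $(\hat s,\hat s']$ with $f(\hat x)=\widehat{r(x)}$. It induces a circle homeomorphism semiconjugate to $r$, so Lemma \ref{crossing} applies to it.

The set $\Omega=\zz[\tau]\cap(s,s']$ is a single orbit of $r$. The conjugates of $\tau^{k+1}$ and $-\tau^{k+2}$ have the same sign, so $\bar x$ runs monotonically from one end of $\rr$ to the other along this orbit. By Lemma \ref{crossing}, there is therefore a sign $\kappa$ such that, for $x\in\Omega$, the conjugate of $\hat x$ tends to $\pm\kappa\infty$ as $\bar x\to\pm\infty$.

Take $g\in\ft$ with slope $\tau$ on an open interval $U$ such that $U\cup gU\subset(s,s')$. Let $x$ vary in $\Omega\cap U$ with $\bar x\to+\infty$. Then $\overline{gx}\to-\infty$, because $\bar\tau<0$. So the conjugates of $\hat x$ and of $\phi(g)\hat x$ tend to opposite ends of $\rr$. This is impossible, since $\phi(g)$ has finitely many pieces and their slopes have positive conjugates.
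\end{proof}

\section{Classification}

\begin{thm}\label{classification}
Up to mutual embeddability, the exceptional groups form exactly three classes, represented by $F$, $F_{\tau^2}$ and \ft. Each of these embeds in the next. No other Bieri--Strebel group embeds in any of them. Two groups $G(I;A,P)$ and $G(I';A',P')$ that are not exceptional embed in each other if and only if $P=P'$ and each of $A$, $A'$ contains a scaled copy of the other.
\end{thm}

\begin{proof}
By Lemma \ref{affine}, an exceptional group is mutually embeddable with some $F_\lambda$. If $\lambda$ is an integer, then $F_\lambda$ embeds in $F$ \cite{bcs}. On the other hand, $F$ embeds in every Bieri--Strebel group. This follows from Brin's Ubiquity Theorem \cite{brin}, since a trapezoid can reach one end of $I$ and not the other. If $\lambda$ is a quadratic unit, Theorem \ref{quadratic} puts $F_\lambda$ in the class of $F_{\tau^2}$ or in that of \ft, according to its norm.

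The group $F_{\tau^2}$ is a subgroup of \ft, and \ft\ does not embed in it by Proposition \ref{norm}. By Lemma \ref{extend}, $F_{\tau^2}$ has two elements which act on the middle third of $[0,1]$ as very small positive translations with irrational ratio. Such a pair is an $F$-obstruction in the sense of \cite{hm}, so $F_{\tau^2}$ does not embed in $F$ by \cite[Theorem 1]{hm}.

Suppose that $(A,P)$ is not exceptional and that $G(I;A,P)$ embeds in an exceptional group $F_\lambda$. By Theorem \ref{criterion}, $P=\langle\lambda^k\rangle$ for some $k\geq1$, and $sA\subseteq\zz[\lambda^{\pm1}]$ for some $s\ne0$. As $\lambda$ is an integer or a quadratic unit, $\zz[\lambda^{\pm1}]$ is a finitely generated module over the Noetherian ring $\zz[P]$, and $\qq(\lambda^k)=\qq(\lambda)$. So $(A,P)$ is exceptional after all. The last statement is immediate from Theorem \ref{criterion}.
\end{proof}

\section{Torsion in the abelianisation}\label{torsionsec}

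This section is independent of the previous ones.

\begin{thm}\label{torsion}
Every finite abelian group is a direct summand of the abelianisation of a subgroup of $F$ of type $F_\infty$.
\end{thm}

\begin{proof}
Since $F\times F$ embeds in $F$, it is enough to treat $\zz/n\zz$ with $n\ge2$. Put $d=2^n-1$ and $A=\zz[1/2]$, and realise $F$ as $G([0,d];A,\langle2\rangle)$. Let $L$ be the subgroup of those $g$ for which the exponents $i$ of all the slopes $2^i$ have a common residue $j(g)$ modulo $n$. The kernel of $j:L\to\zz/n\zz$ is $N=G([0,d];A,\langle2^n\rangle)$. Up to conjugation by a homeomorphism of intervals, this is Brown's group $F_{2^n}$, and its commutator subgroup $N'$ is simple \cite{brown,bs}.

For $g\in L$ and $x\in A\cap[0,d]$ we have $g(x)\equiv2^{j(g)}x$ modulo $dA$. For $i\in\zz/n\zz$, let $\chi_i(g)$ be the sum of the integers $\log_{2^n}\big(g'(x^+)/g'(x^-)\big)$ over all $x\in A\cap(0,d)$ with $x\equiv2^i$ modulo $dA$. The chain rule gives
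$$
\chi_i(gg_1)=\chi_{i+j(g_1)}(g)+\chi_i(g_1).
$$
So $\chi=\sum_i\chi_i$ is a homomorphism $L\to\zz$. Our subgroup is $H=\ker\chi$. The function $\kappa=\sum_ii\chi_i$, with values in $\zz/n\zz$, satisfies
\begin{equation}\label{kappa}
\kappa(gg_1)=\kappa(g)+\kappa(g_1)-j(g_1)\chi(g).
\end{equation}
It is therefore a homomorphism on $H$ and on $N$.

Let $w\in N$ have slope $2^n$ on $[d/2,\,d/2+4^{-n}]$, slope $2^{-n}$ on the adjacent interval of length $2^{-n}$ to the right, and be the identity elsewhere. Its breakpoints are congruent to $0$, $1$ and $2$ modulo $dA$, so $\chi(w)=-2+1=-1$. Let $f_0\in L$ have slope $2$ on $[0,2^{n-1}-1]$ and slope $2^{1-n}$ on $[2^{n-1}-1,d]$. Then $f=f_0w^{\chi(f_0)}$ lies in $H$, and $j(f)=1$.

Consider $c=w^{-1}f^{-1}wf\in H$. Applying \eqref{kappa} to $f\cdot(f^{-1}wf)=w\cdot f$ gives $\kappa(f^{-1}wf)=\kappa(w)+1$. Hence $\kappa(c)=1$. On the other hand,
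$$
c\cdot(f^{-1}cf)\cdots(f^{1-n}cf^{n-1})=w^{-1}f^{-n}wf^n\in N'.
$$
The group $N'$ is perfect and lies in $H$, so it lies in $H'$. Thus $c^n\in H'$, and the image of $c$ generates a direct summand $\zz/n\zz$ of $H/H'$.

It remains to check that $H$ has type $F_\infty$. It contains the kernel of $\chi|_N$ with index $n$. Zaremsky \cite{zaremsky} proved that a nonzero character of $F_{2^n}$ whose class lies outside $\Sigma^\infty(F_{2^n})$ is a linear combination of the logarithms of the slopes at the two endpoints. Such a combination vanishes on $w$, while $\chi$ does not. So the classes of $\chi|_N$ and $-\chi|_N$ both lie in $\Sigma^\infty(N)$. By the theorem of Bieri and Renz (see \cite{br,zaremsky}), the kernel of $\chi|_N$ has type $F_\infty$, and hence so does $H$.
\end{proof}

\section{Conclusions and future directions}\label{conclusions}

Among the groups of Bieri and Strebel, \ft\ shares with $F$ a flexibility that almost none of the others have. For instance, Theorems \ref{criterion} and \ref{rational} show that \ft\ embeds in $F_{2,3}$, while $F_{2,3}$ embeds neither in \ft\ nor in $F_{2,5}$. Having irrational slopes is thus not an obstruction to acting with rational ones.

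Our results decide whether $G(I;A,P)$ embeds in $G(I';A',P')$ whenever the source is outside the classes of \ft\ and $F_{\tau^2}$. For sources in these two classes, they decide it when the target is exceptional or has two independent rational slopes. We do not settle the other targets.

\begin{question}
For which groups $P$ does \ft, or $F_{\tau^2}$, embed in $G(I;A,P)$? In particular, for which cyclic groups?
\end{question}

The groups $F_n$ embed in one another without distortion \cite{bcs}, and the natural copies of $F$ in \ft\ are undistorted \cite{bnr}. This suggests a metric version of Theorem \ref{quadratic}.

\begin{question}
Are the embeddings of Theorem \ref{quadratic} undistorted? Are the groups $F_\lambda$, for quadratic units $\lambda$ of a given norm, all quasi-isometric?
\end{question}

\end{document}
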